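\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\Or}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\D}{\mathrm d}
\newcommand{\tc}{t_{\mathrm c}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{\bf Superadiabatic coupling terms\\ for arbitrary smooth Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupling between two levels in the optimal superadiabatic representation is known for analytic Hamiltonians whose adiabatic coupling has, to leading order, a pair of simple poles. We remove the assumptions on the singularities, on analyticity and on the number of levels. For every smooth matrix Hamiltonian with separated eigenvalues and integrable derivatives, the $n^{\rm th}$ superadiabatic coupling is asymptotically given by the $n^{\rm th}$ derivative of the Fourier transform of the scattering matrix. For two levels we evaluate this formula for poles and branch points of any order $m\geq1$ and for switching by a smooth bump function. In the first case Berry's error function can split into several, and in the second its argument becomes complex. For a Baire-typical analytic Hamiltonian, every continuous path from $0$ to $1$ is a limit of rescaled transition histories.
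\end{abstract}

\section{Introduction and main results}

A slowly driven quantum system stays close to its instantaneous eigenspaces as long as the eigenvalues do not meet. For smooth driving, the transitions that remain in the end are smaller than any power of the adiabatic parameter. Perturbation theory therefore shows neither how large they are nor when they happen. This paper is mainly about the second question.

We study the equation
\[
(\I\eps\partial_t-H(t))\psi(t)=0
\]
for small $\eps>0$, and write $\lambda=1/\eps$. Our standing assumption is:

\medskip\noindent
{\bf (H)} {\it $H(t)$, $t\in\R$, is a smooth family of Hermitian $N\times N$ matrices with $H^{(r)}\in L^1(\R)$ for all $r\geq1$. Its eigenvalues $E_1(t)>\dots>E_N(t)$ are at least $g>0$ apart.}
\medskip

In a parallel transported eigenbasis the Hamiltonian becomes $H^{\rm a}_\eps=E+\I\eps Q$, where $E={\rm diag}(E_j)$ and $Q$ is anti-Hermitian with zero diagonal. The functions $E'$ and $Q$ are integrable with all their derivatives. We work in this adiabatic representation throughout. For real $\mu$ consider
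\begin{equation}\label{ZS}
\psi'=(-\I\mu E+Q)\psi ,
\end{equation}
which for $\mu=\lambda$ is the Schr\"odinger equation. Put $\Omega(t)=\int_0^tE$ and $\Delta_{jk}(t)=\int_0^t(E_j-E_k)$. Let $\Phi_\pm(t,\mu)$ be the matrix solutions with $\e^{\I\mu\Omega}\Phi_\pm\to1$ as $t\to\pm\infty$. The scattering matrix is $S(\mu)=\Phi_+^{-1}\Phi_-$.

Fix $1\leq d<N$. Let $P_+$ project onto the first $d$ coordinates and let $P_-=1-P_+$. Matrix indices $jk$ will always satisfy $j\leq d<k$. There is a unique formal power series $\sum_l\eps^l\pi_l(t)$ with $\pi_0=P_+$ which is idempotent and commutes with $\I\eps\partial_t-H_\eps^{\rm a}$, see \cite{Ne,BT1}. Put
\[
\pi^{(n)}=\sum_{l=0}^n\eps^l\pi_l,\qquad s=\eps+\sup_t\|\pi^{(n)}(t)-P_+\| .
\]
If $s\leq\frac14$, a canonical unitary $U^n_\eps(t)$, recalled in Section~3, makes $\pi^{(n)}(t)$ block diagonal. It defines the $n^{\rm th}$ superadiabatic representation,
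\[
U^n_\eps(\I\eps\partial_t-H^{\rm a}_\eps)U^{n*}_\eps=\I\eps\partial_t-H^n_\eps .
\]
We want to determine the {\em coupling} and the {\em transition history},
\[
c^n_\eps(t)=P_+H^n_\eps(t)P_-,\qquad
K^n_\eps(t)=P_+\e^{\I\lambda\Omega(t)}U^n_\eps(t)\Phi_-(t,\lambda)P_- .
\]
The history leads from $0$ at $t=-\infty$ to the final amplitude $P_+S(\lambda)P_-$ at $t=+\infty$.

The standard example is
\begin{equation}\label{two}
H(t)=\frac12\begin{pmatrix}\cos\theta(t)&\sin\theta(t)\\ \sin\theta(t)&-\cos\theta(t)\end{pmatrix},
\qquad E=\frac{\sigma_3}2,\quad Q=\I q\sigma_2,\quad q=\frac{\theta'}2,
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Here $c^n_\eps$ and $K^n_\eps$ are scalars. We write $b=S_{12}$ and note that $b(-\mu)=\overline{b(\mu)}$. Berry \cite{Be2} and Berry and Lim \cite{BL} predicted that for the optimal $n$ the history is an error function. Hagedorn and Joye \cite{HJ} proved this for a particular Hamiltonian. Betz and Teufel \cite{BT1} treated $\theta(t)=2\gamma\arctan(t/\tc)$. For even $n=\tc/\eps+\Or(1)$ they found, uniformly in $t$ and for each $\alpha<\frac32$,
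\begin{equation}\label{BT}
c^n_\eps(t)=2\I\sqrt{\frac{2\eps}{\pi\tc}}\,\sin\Big(\frac{\pi\gamma}2\Big)\e^{-\tc/\eps}\,\e^{-t^2/2\eps\tc}\cos\frac t\eps+\Or(\eps^\alpha\e^{-\tc/\eps}).
\end{equation}
In \cite{BT2} they obtained the same leading term when $\theta'$ is the sum of a pair of simple poles and a less singular analytic function. This covers generic avoided crossings. Their proofs analyze the recursion for the $\pi_l$, and depend on the singularities being at most of first order.

Our main result needs nothing beyond (H). Write $\hat h(\mu)=\int h(x)\e^{\I\mu x}\D x$ and define $F_{jk}$ by $\hat F_{jk}=S_{jk}$. We shall see that $F_{jk}$ is smooth and integrable with all its derivatives. Put
\[
f_{jk}(x)=(\I\eps)^nF_{jk}^{(n)}(x),\qquad
G_{jk}(x)=\int_{-\infty}^x\e^{\I\lambda y}f_{jk}(y)\,\D y ,
\]
and let $\|f\|$ and $\|G\|$ be the suprema of their moduli over $x$ and $jk$.

\begin{theorem}\label{main}
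Assume {\rm(H)}. There is a constant $C$, depending only on $N$, $g$ and a bound for $\|E\|_\infty+\|E'\|_1+\|Q\|_1+\|Q'\|_1$, such that the following holds for all $n\geq0$ and all $\eps,L$ with $C\leq L\leq1/(2\eps)$. We have $s\leq C(\eps+\|G\|)$. If $s\leq\frac14$, then for all $t\in\R$
\begin{align}
\big|(c^n_\eps)_{jk}-\I\eps(E_j-E_k)f_{jk}(\Delta_{jk})\big|&\leq C\Big(s+\frac1L\Big)\eps\|f\|+C(\eps L)^{n+1},\label{mainc}\\
\big|(K^n_\eps)_{jk}-G_{jk}(\Delta_{jk})\big|&\leq C\Big(s+\frac1L\Big)\|G\|+C(\eps L)^{n+1}.\label{mainK}
\end{align}
In that case also $\|U^n_\eps-1\|\leq Cs$, and the diagonal blocks of $H^n_\eps-H^{\rm a}_\eps$ are bounded by $Cs(s+\eps\|f\|)$.
\end{theorem}

\begin{remark}
Each $\Delta_{jk}$ maps $\R$ onto $\R$, so $\eps\|f\|$ and $\|G\|$ are the true sizes of the leading terms. Suppose that both lie between $\e^{-An}$ and $\eps$ for some fixed $A$, as is usual near optimal truncation. Then the choice $L=\e^{-A-1}/\eps$ gives a relative error $\Or(\eps)$. For the Hamiltonian of \cite{BT1}, inserting the known asymptotics $b(\mu)\approx2\sin(\pi\gamma/2)\e^{-\tc|\mu|}$ gives back (\ref{BT}).
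\end{remark}

The leading terms dominate whenever there are any transitions to describe.

\begin{corollary}\label{dich}
Assume {\rm(H)}. If all $S_{jk}(\mu)$ vanish for large $|\mu|$, then $\sum_l\eps^l\pi_l$ converges uniformly for small $\eps$. Otherwise $\sup_t\|\eps^l\pi_l(t)\|\to\infty$ as $l\to\infty$ for every $\eps>0$, and the left hand sides of {\rm(\ref{mainc})} and {\rm(\ref{mainK})} are $o(\eps\|f\|)$ and $o(\|G\|)$, uniformly in $t$, in every limit with $n\to\infty$ and $s\to0$.
\end{corollary}

Theorem~\ref{main} reduces the time-dependent problem to the asymptotics of $S$. We determine these for two classes of Hamiltonians (\ref{two}). The first contains every nonzero rational $\theta'$ that is integrable on $\R$.

\medskip\noindent
{\bf (S)} {\it There are $\tc,\delta>0$ and a finite set $Z$ on the line $\im z=\tc$ such that $\theta'$ is analytic in the strip $-\delta<\im t<\tc+\delta$, cut vertically upwards from the points of $Z$, and is $\Or(|t|^{-1-\delta})$ at infinity. Near $z\in Z$,
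\[
\theta'(t)=h_z(t)\,(\I(t-z))^{-m_z}
\]
with $m_z\in\R$, $h_z$ analytic and $\gamma_z:=h_z(z)\neq0$. Finally, $m:=\max_zm_z\geq1$.}
\medskip

For each $z$ with $m_z=m$ put $T_z(\xi)=\gamma_z(\I\xi)^{-m}$. Let $t_z(\xi)=z+\sum_{j\geq1}a_{z,j}\xi^j$, with $a_{z,1}=1$, be the local coordinate for which $\theta'(t_z(\xi))=T_z(\xi)$. We label by $k$ the finitely many triples $(z,\zeta_k,\kappa_k)$ with
\[
T_z(\zeta_k)=\I\kappa_k,\qquad\kappa_k=\pm1,\qquad\im\zeta_k<0,
\]
dropping the last condition if $m=1$. Define
\begin{equation}\label{phases}
\phi_k(\mu)=\frac{\kappa_k\pi}2+z\mu+\sum_{1\leq j\leq m}a_{z,j}I_j\zeta_k^j\mu^{1-j/m},\qquad
I_j=\int_0^1\frac{\D y}{(1-y^2)^{j/2m}} .
\end{equation}
Call $k$ {\em dominant} if $\im\phi_k-\min_l\im\phi_l$ stays bounded as $\mu\to\infty$. The imaginary parts of the dominant phases differ by constants.

\begin{theorem}\label{poles}
Assume {\rm(S)} and let $k=1,2,\dots$ run through the dominant labels. Put
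\[
A_k=\e^{\I\phi_k(\lambda)},\qquad\tau_k=\re\phi_k'(\lambda),\qquad v_k=\eps\tc,
\]
and let $n=\lambda\im\phi_1'(\lambda)+\Or(1)$ be even. Then $U^n_\eps=1+\Or(\eps)$, the diagonal entries of $H^n_\eps$ are $\pm\frac12+\Or(\eps^2)$, and for some $\delta>0$, uniformly in $t\in\R$,
\begin{align}
c^n_\eps(t)&=2\I\eps\re\sum_kA_k\e^{-\I t/\eps}\,\frac{\e^{-(t-\tau_k)^2/2v_k}}{\sqrt{2\pi v_k}}+\Or\Big(\frac{\eps^{1+\delta}|A_1|}{\sqrt{|v_1|}}\Big),\label{expc}\\
K^n_\eps(t)&=\sum_k\frac{A_k}2\Big(1+\erf\frac{t-\tau_k}{\sqrt{2v_k}}\Big)+\Or(\eps^\delta|A_1|).\label{expK}
\end{align}
\end{theorem}

\begin{remark}
For $m=1$ the two labels belonging to $z$ add up to the familiar amplitude $2\sin(\pi\gamma_z/2)\e^{\I z/\eps}$. Now let $m>1$, $Z=\{\I\tc\}$ and $\theta'$ even. Then there are two dominant labels, and $\tau_1-\tau_2$ is of order $\eps^{1/m}$. So the two steps merge for $m<2$, overlap for $m=2$ and separate for $m>2$. For example, $\theta'(t)=4(1+t^2)^{-2}$ gives, with $c_0=I_1/\sqrt2\approx0.847$,
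\[
A_{1,2}=\exp\Big(-\frac1\eps+\frac{c_0}{\sqrt\eps}\pm\I\Big(\frac{c_0}{\sqrt\eps}-\frac\pi4\Big)\Big),\qquad\tau_{1,2}=\pm\frac{c_0\sqrt\eps}2 ,
\]
and $n=1/\eps-c_0/(2\sqrt\eps)+\Or(1)$. Thus a single pair of double poles already produces a history that is not an error function.
\end{remark}

The second class describes smooth switching in finite time. For $a=1$ and $h=1$ it contains the usual bump function.

\begin{theorem}\label{bump}
Let $\theta'(t)=h(t)\exp(-t^{-a}-(1-t)^{-a})$ on $(0,1)$ and $\theta'=0$ elsewhere, where $a>0$, $h$ is real analytic on $[0,1]$ and $h(0)h(1)\neq0$. Put $\beta=a/(a+1)$ and $t_*=(\I a\eps)^{1-\beta}$, and let $n=\lambda\im t_*+\Or(1)$ be even. Then the conclusions of Theorem~\ref{poles} hold with $k=1,2$ and
\begin{gather*}
A_1=\frac{h(0)}{2\e}\sqrt{2\pi\I(1-\beta)\eps t_*}\;\e^{\I t_*/\beta\eps},\qquad A_2=\frac{h(1)}{h(0)}\,\e^{\I/\eps}\,\overline{A_1},\\
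\tau_1=1-\tau_2=\re t_*,\qquad v_1=\overline{v_2}=\eps\big(\beta\im t_*+\I(1-\beta)\re t_*\big).
\end{gather*}
\end{theorem}

\begin{remark}
Here $\arg v_1$ is nonzero and independent of $\eps$. It equals $\pi/4$ for $a=1$. Each step therefore overshoots and spirals into its final value.
\end{remark}

\begin{remark}\label{opt}
The orders in Theorems~\ref{poles} and \ref{bump} are optimal in the following sense. Suppose that the $\tau_k$ are at least a fixed multiple of $\sqrt{|v_1|}$ apart, which excludes cancellations. Then for some $c>0$, passing from $n$ to any other order $n'$ multiplies $\|f\|$ by at least $c\,\e^{c|n'-n|/\sqrt n}$. This is proved in Section~5. In particular, $\tc/\eps$ is not the optimal order when $m>2$.
\end{remark}

One may ask whether some list of such profiles covers all analytic Hamiltonians. The answer is no. Let $\mathcal A$ be the Banach space of functions $q$ that are analytic for $|\im t|<\tc$ and real on $\R$, with norm $\sup_{|y|<\tc}\int|q(x+\I y)|\D x$. If $\theta'\in\mathcal A$, then (H) holds by Cauchy's formula.

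\begin{theorem}\label{typical}
For all $\theta'$ in a dense $G_\delta$ subset of $\mathcal A$ the following is true. For every continuous $\Psi:[-\infty,\infty]\to\C$ with $\Psi(-\infty)=0$ and $\Psi(\infty)=1$ there is a sequence of even $n\to\infty$ along which, with $\eps=\tc/n$,
\[
\sup_{x\in\R}\Big|\frac{K^n_\eps(x\sqrt{\eps\tc})}{b(1/\eps)}-\Psi(x)\Big|\to0 .
\]
\end{theorem}

The proofs do not solve the recursion for the $\pi_l$. In Section~2 we continue an exact invariant projection to complex $\mu$. Its jump across the real axis is given by $S$, and Cauchy's theorem expresses both $\pi_{n+1}$ and the remainder of the series through this jump. We estimate the errors as Fourier multipliers, which makes them small relative to the leading terms however much $S$ oscillates. Section~3 passes from projections to the unitary and proves Theorem~\ref{main}. In Section~4 we compute $b$ for the two classes above, and Section~5 deduces Theorems~\ref{poles} and \ref{bump}. Theorem~\ref{typical} is proved in Section~6.

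Several ingredients are classical. Equation (\ref{ZS}) with (\ref{two}) is the Zakharov--Shabat system \cite{ZSh}, and exterior powers are a standard tool for larger systems \cite{BC}. Formula (\ref{trace}) below is of the same kind as the trace formulas of inverse scattering \cite{DT}. Cauchy integrals over an exponentially small jump have long been used to find late terms \cite{BW} and remainders \cite{OO}. Section~4 combines one step of Berry's iteration \cite{Be1} with a version of the Dykhne formula \cite{DP,JMP} for coalescing turning points. Its local model is the one behind the prefactors of \cite{BL,Jo}. In quantum optics the Dykhne formula is commonly used as an approximation for pulses; see \cite{SVV} for the case $m=1$.

Chapman \cite{Ch} showed by an example, in another setting, that a Stokes discontinuity need not be smoothed by an error function. Bhattacharjee \cite{Bh} observed for a solvable family of oscillators that the adiabatic power series converges at the reflectionless parameter values, although other adiabatic schemes diverge there. Corollary~\ref{dich} concerns the power series only.

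In two respects the earlier results say more than ours. The theorem of \cite{BT2} is local in time, while we need integrability at infinity. And for the Hamiltonian of \cite{BT1} the error bounds given there are sharper than (\ref{expc}), where we have not optimized $\delta$.

\section{Superadiabatic projections}

In this section and the next, $C$ and the constants in $\Or$-terms depend only on the data named in Theorem~\ref{main}, except in expansions to arbitrary order. The $\pi_l$ are characterized by $\pi_0=P_+$ and
\begin{equation}\label{rec}
\pi_l'-[Q,\pi_l]=-\I[E,\pi_{l+1}],\qquad\sum_{i=0}^l\pi_i\pi_{l-i}=\pi_l .
\end{equation}
Indeed, the first equation determines their off-diagonal blocks recursively, and the second their diagonal blocks.

Let $\W$ be the algebra of functions $W(\mu)=\int\e^{-\I\mu x}\nu(\D x)$, where $\nu$ is a finite complex measure, normed by the total variation of $\nu$. We use the same notation for matrices. The norm is invariant under conjugation and under affine changes of $\mu$, and is bounded by a multiple of the Sobolev $H^1$ norm. By Fubini's theorem,
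\begin{equation}\label{pair}
\Big|\int\hat h\,W\,\D\mu\Big|\leq2\pi\|h\|_\infty\|W\|_\W\qquad\text{if }\hat h\in L^1 .
\end{equation}
The function $\omega_L(\mu)=\mu/\max(\mu^2,L^2)$ equals $1/\mu$ for $|\mu|\geq L$, and $\|\omega_L\|_\W\leq C/L$ by scaling. Put $M_\pm=\Phi_\pm\e^{\I\mu\Omega}$.

\begin{lemma}\label{jost}
The functions $\Phi_\pm$, $\Phi_\pm^{-1}$, $S$, $\mu(M_\pm-1)$ and $\mu(S-1)$ are bounded in $\W$ by $C$, for all $t$. There are smooth bounded $M_{\pm,l}(t)$ such that for every $r$
\[
M_\pm=\sum_{l<r}M_{\pm,l}\mu^{-l}+\Or(|\mu|^{-r})\quad(\mu\to\pm\infty),\qquad\mu^rS_{jk}\in\W .
\]
This remains true if the off-diagonal matrix $Q$ is not anti-Hermitian.
\end{lemma}

\begin{proof}
The $l^{\rm th}$ term of the Dyson series in $Q$ is a superposition of exponentials $\e^{\I\mu x}$, $x\in\R$, of total mass at most $(C\|Q\|_1)^l/l!$. This bounds $\Phi_\pm$, $\Phi_\pm^{-1}$ and $S$.

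We treat $M=M_-$ and $\Phi=\Phi_-$; the other sign is analogous. We have $M'=-\I\mu[E,M]+QM$. Set $M_0=1$ and solve
\[
V_l:=M_l'-QM_l=-\I[E,M_{l+1}],\qquad M_{l+1}(-\infty)=0 .
\]
The off-diagonal part of $M_{l+1}$ is found by dividing by differences of eigenvalues. Its diagonal part is then found by integrating the diagonal of $QM_{l+1}$, which involves only the off-diagonal part. By induction, $M_l'$, $V_l$ and the off-diagonal part of $M_l$ are integrable with all derivatives. Also $\|M_1\|_\infty+\|V_1\|_1\leq C$. Variation of constants gives
\[
\mu^r\Big(\sum_{l\leq r}M_l\mu^{-l}-M\Big)(t)=\Phi(t)\int_{-\infty}^t\Phi^{-1}V_r\,\e^{-\I\mu\Omega}\,\D t'\;\e^{\I\mu\Omega(t)},
\]
and the right hand side has $\W$ norm at most $C\|V_r\|_1$. This proves the claims on $M$. Conjugating with $\e^{\I\mu\Omega(t)}$ and letting $t\to\infty$ yields
\[
\mu^r\Big(\sum_{l\leq r}M_l(\infty)\mu^{-l}-S\Big)=S\int_\R\Phi^{-1}V_r\,\e^{-\I\mu\Omega}\,\D t' .
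\]
The $M_l(\infty)$ are diagonal, so the claims on $S$ follow.
\end{proof}

In particular $F_{jk}$ is smooth and integrable with all derivatives, and $\hat f_{jk}=(\eps\mu)^nS_{jk}$.

Write $S_{++}$ and $S_{+-}$ for the upper blocks of $S$. For large real $|\mu|$ define
\begin{equation}\label{Pdef}
P(t,\mu)=\Phi_-\begin{pmatrix}1&S_{++}^{-1}S_{+-}\\0&0\end{pmatrix}\Phi_-^* .
\end{equation}
Its kernel is $\{\Phi_-x:P_+Sx=0\}$. So $P$ projects onto the range of $\Phi_-P_+$ along the range of $\Phi_+P_-$.

\begin{lemma}\label{cont}
For some $R\leq C$, $P(t,\cdot)$ extends continuously to $\{\im\mu\geq0,\ |\mu|\geq R\}$ and is analytic in the interior. On this set $\|P-P_+\|\leq C/|\mu|$, and $P\sim\sum_l\pi_l\mu^{-l}$ as $|\mu|\to\infty$. The $\pi_l$ are Hermitian.
\end{lemma}

\begin{proof}
Let $u_-$ be the exterior product of the first $d$ columns of $M_-$, and $u_+$ that of the last $N-d$ columns of $M_+$. They satisfy
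\[
u_\mp'=(\pm\I\mu\,\mathcal E_\mp+\mathcal Q_\mp)u_\mp
\]
with $\mathcal Q_\mp$ integrable and $\mathcal E_\mp$ diagonal. We have $\mathcal E_\mp\geq0$, because the first $d$ eigenvalues have the largest sum and the last $N-d$ the smallest. At $t=\mp\infty$, $u_\mp$ tends to a basis vector $u^0_\mp$ in the kernel of $\mathcal E_\mp$. Its Dyson series therefore contains only exponentials $\e^{\I\mu x}$ with $x\geq0$. Hence $u_\mp$ is bounded and continuous for $\im\mu\geq0$ and analytic for $\im\mu>0$.

By Lemma~\ref{jost}, $u_\mp$ has an expansion in $1/\mu$ on $\R$. The Phragm\'en--Lindel\"of principle, applied to $\mu^r$ times the $r^{\rm th}$ remainder, extends it to the half-plane. In particular $\|u_\mp-u^0_\mp\|\leq C/|\mu|$ there. The projection onto one subspace along another is a rational function of their Pl\"ucker coordinates $(u_-,u_+)$, regular near $(u_-^0,u_+^0)$. This gives the continuation, the bound and an expansion of $P$.

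On $\R$, $P$ differs by $\Or(|\mu|^{-\infty})$ from $\Phi_-P_+\Phi_-^*$, which is an orthogonal projection commuting with $\partial_t+\I\mu E-Q$. So the coefficients of the expansion are Hermitian and satisfy (\ref{rec}).
\end{proof}

For $\im\mu<0$ set $P(t,\mu)=P(t,\bar\mu)^*$. This function has the same expansion. The jump across $\R$ is $J=P-P^*$.

\begin{proposition}\label{cauchy}
For $L\geq R$ and $n\geq0$,
\begin{equation}\label{trace}
\pi_{n+1}=\frac1{2\pi\I}\oint_{|\mu|=L}\mu^nP\,\D\mu-\frac1{2\pi\I}\int_{\R\setminus[-L,L]}\mu^nJ\,\D\mu .
\end{equation}
If $\im z<0$ and $|z|>L$, then $\sum_{l\leq n}\pi_lz^{-l}-P(t,z)$ is given by the same expression with $\mu^n$ replaced by $(\mu/z)^n/(\mu-z)$.
\end{proposition}

\begin{proof}
Apply the residue theorem to the two halves of the annulus $L<|\mu|<L'$ and add. As $L'\to\infty$, the integral over the outer circle tends to $2\pi\I$ times the coefficient of $1/\mu$ in the expansion of the integrand. This coefficient is $\pi_{n+1}$ in the first case and $\sum_{l\leq n}\pi_lz^{-l}$ in the second. In the second case there is also the residue $P(t,z)$.
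\end{proof}

\begin{proposition}\label{late}
Let $R\leq C$ be large enough and $L\geq R$. Let $e_1,\dots,e_N$ be the standard basis and $\Xi=\sum_{jk}\I\eps f_{jk}(\Delta_{jk})e_je_k^*$. Then
\begin{equation}\label{latepi}
\eps^{n+1}\pi_{n+1}=\Xi+\Xi^*+\Or\big(\eps\|f\|/L+(\eps L)^{n+1}\big).
\end{equation}
If also $L\leq\lambda/2$, then $\mathcal R=\pi^{(n)}(t)-P(t,\lambda)^*$ satisfies
\begin{align}
\mathcal R&=\Or\big(\|G\|+(\eps L)^{n+1}\big),\label{R1}\\
\mathcal R_{jk}&=\e^{-\I\lambda\Delta_{jk}}G_{jk}(\Delta_{jk})+\Or\big(\|G\|/L+(\eps L)^{n+1}\big).\label{R2}
\end{align}
\end{proposition}

\begin{proof}
For $|\mu|\geq L$ we have $M_-=1+\omega_L\cdot\mu(M_--1)$, and likewise for $S_{++}$. By Lemma~\ref{jost} and a Neumann series, each of $M_-$, $M_-^*$ and $S_{++}^{-1}$ agrees there with $1$ plus a function of $\W$ norm $\Or(1/L)$. Thus (\ref{Pdef}) gives $J=J_0-J_0^*$ for $|\mu|\geq L$, where
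\[
J_0=\sum_{jk}S_{jk}(\mu)\big(\e^{-\I\mu\Delta_{jk}(t)}e_je_k^*+W_{jk}(t,\mu)\big),\qquad\|W_{jk}(t,\cdot)\|_\W\leq C/L .
\]
The function $J_0$ is bounded on all of $\R$. In Proposition~\ref{cauchy} we may therefore drop the circle and integrate $J_0-J_0^*$ over $\R$. The error is $\Or((\eps L)^{n+1})$, both for $\eps^{n+1}\pi_{n+1}$ and, as $z\to\lambda$, for $\mathcal R$. Now (\ref{latepi}) follows from Fourier inversion and (\ref{pair}).

For $\im z<0$ and $x\in\R$ we have
\begin{equation}\label{hilbert}
-\frac1{2\pi\I}\int\frac{\hat f_{jk}(\mu)\e^{-\I\mu x}}{\mu-z}\,\D\mu=\int_{-\infty}^x\e^{\I z(y-x)}f_{jk}(y)\,\D y .
\end{equation}
As $z\to\lambda$ this converges boundedly to $\e^{-\I\lambda x}G_{jk}(x)$. Taking $x=\Delta_{jk}(t)$ gives the leading term of (\ref{R2}). Integrating in $x$ against the measure that represents $W_{jk}$ shows that $W_{jk}$ contributes $\Or(\|G\|/L)$.

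For $J_0^*$ we take adjoints. This replaces $z$ by $\bar z$, and $\int_{-\infty}^x$ by $-\int_x^\infty$ in (\ref{hilbert}). The limit is then bounded by $2\|G\|$. So the leading part of $J_0^*$ contributes $\Or(\|G\|)$, in the lower left block only, and the rest contributes $\Or(\|G\|/L)$.
\end{proof}

\section{Construction of the unitary}

Let $s\leq\frac14$. The spectrum of $\pi^{(n)}$ lies within $s$ of $\{0,1\}$. Let $\Pi$ be the spectral projection for the part near $1$, so that $\|\Pi-P_+\|\leq2s$. We use the usual direct rotation between the two projections,
\[
U=U^n_\eps=\e^X,\qquad X=\tfrac12\log\big((P_+-P_-)(2\Pi-1)\big).
\]
The unitary under the logarithm is within $4s\leq1$ of the identity, and conjugation with $P_+-P_-$ inverts it. Hence $X$ is anti-Hermitian and block off-diagonal, and $U\Pi U^*=P_+$. Moreover $X$ is a smooth function of $\pi^{(n)}$, and $\|X\|\leq Cs$. For $N=2$ this gives the basis of \cite{BT1}, up to the signs of the adiabatic eigenvectors.

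\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{cont} and (\ref{R1}) with $L=R$ give $s\leq C(\eps+\|G\|)$. Let $s\leq\frac14$. Then $D=U\pi^{(n)}U^*$ is block diagonal, with blocks satisfying $\|D_+-1\|\leq s$ and $\|D_-\|\leq s$. By (\ref{rec}),
\begin{equation}\label{comm}
[\I\eps\partial_t-H^{\rm a}_\eps,\pi^{(n)}]=\eps^{n+1}[E,\pi_{n+1}].
\end{equation}
As in \cite{BT1}, we conjugate with $U$ and take the upper right block:
\[
D_+c^n_\eps-c^n_\eps D_-=\eps^{n+1}P_+U[E,\pi_{n+1}]U^*P_- .
\]
The map $c\mapsto D_+c-cD_-$ is within $2s\leq\frac12$ of the identity. Therefore
\[
c^n_\eps=\eps^{n+1}P_+[E,\pi_{n+1}]P_-+\Or(s\,\eps^{n+1}\|\pi_{n+1}\|),
\]
and (\ref{latepi}) gives (\ref{mainc}).

By (\ref{Pdef}), $P^*\Phi_-P_-=0$. At $\mu=\lambda$ this gives $DU\Phi_-P_-=U\mathcal R\,\Phi_-P_-$, and so
\[
K^n_\eps=\e^{\I\lambda\Omega}D_+^{-1}P_+U\,\mathcal R\,M_-P_-\e^{-\I\lambda\Omega}.
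\]
Each of $D_+^{-1}$, $U$ and $M_-$ is $1+\Or(s)$. Thus (\ref{R1}) and (\ref{R2}) give (\ref{mainK}).

Finally,
\[
H^n_\eps=UH^{\rm a}_\eps U^*+\I\eps U'U^*=H^{\rm a}_\eps+[X,E]+\I\eps X'+\Or(s^2+s\eps\|X'\|),
\]
where $[X,E]$ and $X'$ are block off-diagonal. By (\ref{comm}) and (\ref{latepi}) with $L=R$, we have $\eps\|X'\|\leq C\eps\|\partial_t\pi^{(n)}\|\leq C(s+\eps\|f\|)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dich}]
In the first case $J=0$ for $|\mu|\geq L$ with some $L$, and (\ref{trace}) gives $\|\pi_{n+1}\|\leq CL^{n+1}$.

In the second case fix any large $L$. Choose $jk$ and $\chi\in C_0^\infty(\{|\mu|>3L\})$ with $\int S_{jk}\chi\neq0$. Let $\chi_n(x)=\int\mu^{-n}\chi(\mu)\e^{\I\mu x}\D\mu$. By the $H^1$ bound, $\|\chi_n\|_1+\|\chi_n'\|_1\leq C_\chi(2L)^{-n}$. Moreover
\[
\eps^n\int S_{jk}\chi\,\D\mu=\int f_{jk}\chi_n\,\D x=-\int G_{jk}\,(\e^{-\I\lambda x}\chi_n)'\,\D x .
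\]
Hence $\|f\|\geq c(2\eps L)^n$ and, for $\eps\leq1$, $\|G\|\geq c\eps(2\eps L)^n$, with $c>0$ independent of $n$ and $\eps$. So the terms $(\eps L)^{n+1}$ in (\ref{mainc}), (\ref{mainK}) and (\ref{latepi}) are of relative size $\Or(2^{-n})$. Since $L$ is arbitrarily large, all claims follow.
\end{proof}

\section{Solving the scattering problem: singularities of any order}

From now on $H$ has the form (\ref{two}). Constants may depend on $\theta$, and $\delta>0$ may decrease from line to line. In both of our classes we show, for $\mu\to+\infty$ and $B(\mu)=|\e^{\I\phi_1(\mu)}|$, that
\begin{equation}\label{amp}
b(\mu)=\sum_k\e^{\I\phi_k(\mu)}+\Or(\mu^{-\delta}B(\mu)),
\end{equation}
and that for some $r\geq1$
\begin{equation}\label{hol}
|b(\mu')-b(\mu)|\leq\mu^rB(\mu)|\mu'-\mu|^{1/r}\qquad\text{if }|\mu'-\mu|\leq\mu^{-r}.
\end{equation}
The crude bound (\ref{hol}) will control the singular integral in (\ref{hilbert}).

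\begin{lemma}\label{model}
Consider $\chi'=(-\frac\I2\sigma_3+p(x)\sigma_1)\chi$ on $\R$, with complex $p$. Let $\mathcal T(x,y)$ be the propagator for $\e^{\I x\sigma_3/2}\chi$.
\begin{enumerate}
\item[\rm(a)] On an interval where $\eta=\sup|p|+\int(|p'|+|p|^2)$ is small, $\mathcal T=1+\Or(\eta)$.
\item[\rm(b)] If $p=\nu/(x-x_0)$ with $\im x_0\geq1$, then $\mathcal T$ is bounded uniformly in $x_0$, and
\[
\mathcal T(\infty,-\infty)=\begin{pmatrix}1&2\I\sin(\pi\nu)\e^{\I x_0}\\0&1\end{pmatrix}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[-\frac\I2\sigma_3,\sigma_2]=-\sigma_1$, the substitution $\chi=(1+p\sigma_2)\tilde\chi$ replaces $p\sigma_1$ by a term $\Or(|p'|+|p|^2)$. Gronwall's inequality gives (a), and then also the bound in (b).

With $y=(x-x_0)/2$, the solutions in (b) are
\[
\chi_1+\chi_2=\sqrt y\,\mathcal C_{\nu-1/2}(y),\qquad\chi_1-\chi_2=-\I\sqrt y\,\mathcal C_{\nu+1/2}(y),
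\]
where $\mathcal C$ is a cylinder function. As $x$ decreases, $\arg y$ goes from $0$ to $-\pi$. The Hankel functions satisfy \cite[10.11, 10.17]{DLMF}
\begin{gather*}
\sqrt{\pi y/2}\,H^{(1,2)}_\alpha(y)\sim\e^{\pm\I(y-\alpha\pi/2-\pi/4)},\qquad H^{(2)}_\alpha(y\e^{-\I\pi})=-\e^{\I\pi\alpha}H^{(1)}_\alpha(y),\\
H^{(1)}_\alpha(y\e^{-\I\pi})=2\cos(\pi\alpha)H^{(1)}_\alpha(y)+\e^{-\I\pi\alpha}H^{(2)}_\alpha(y).
\end{gather*}
Up to constant factors, $H^{(2)}$ thus gives a solution asymptotic to $\e^{-\I y}e_1$ at both ends. The solution given by $H^{(1)}$ is asymptotic to $\e^{\I y}e_2$ at $+\infty$ and to $\e^{\I y}e_2-2\I\sin(\pi\nu)\e^{-\I y}e_1$ at $-\infty$. This proves (b).
\end{proof}

The next lemma describes the geometry near a singularity of order $m>1$. Consider $T(\zeta)=\gamma(\I\zeta)^{-m}$ on the Riemann surface of the logarithm. The solutions $\zeta_*$ of $T^2=-1$ have equal modulus, and the rays through them divide the surface into sectors of angle $\pi/m<\pi$. Off the segments $(0,\zeta_*]$ define, with the principal root,
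\[
w(\zeta)=\zeta+\int_\infty^\zeta\big(\sqrt{1+T^2}-1\big).
\]

\begin{lemma}\label{conf}
We have $w_*:=w(\zeta_*)=I_1\zeta_*$. The map $w$ has an analytic inverse $\zeta(w)$ on the surface cut along the segments $(0,w_*]$, and this inverse takes each sector into itself. At infinity $\zeta(w)=w+\Or(|w|^{1-2m})$. Near $w_*$, $\zeta(w)-\zeta_*$ is a convergent power series in $(w-w_*)^{2/3}$ that starts with a nonzero linear term.
\end{lemma}

\begin{proof}
After a rotation and a dilation, $T^2=-\zeta^{-2m}$ and the sector is $\Sigma=\{0<\arg\zeta<\pi/m\}$. Integration by parts gives $w(1)=\int_1^\infty x\,\D\sqrt{1-x^{-2m}}=I_1$. Since $\Sigma$ is convex and $\re w'>0$, $w$ is injective on $\Sigma$.

The boundary values of $w$ map $[1,\infty)$ onto $[I_1,\infty)$, and $(0,1]$ onto $I_1-\I[0,\infty)$. The other side of $\Sigma$ is symmetric, and $w\to\infty$ as $\zeta\to0$ or $\zeta\to\infty$. So the boundary of $w(\Sigma)$ does not meet $\Sigma$. As $w(\Sigma)$ meets $\Sigma$, it contains $\Sigma$. The inverses on adjacent sectors fit together along $(I_1,\infty)$, where $w'\neq0$.

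Finally, $w=\zeta+\Or(|\zeta|^{1-2m})$ at infinity, and $(w-w_*)^{2/3}$ is conformal at $\zeta_*$. The resulting local inverses preserve the sectors, so they agree with $\zeta(w)$.
\end{proof}

\begin{proposition}\label{ampS}
Under {\rm(S)}, the estimates {\rm(\ref{amp})} and {\rm(\ref{hol})} hold with the dominant phases {\rm(\ref{phases})}.
\end{proposition}

\begin{proof}
Since $\theta'$ decays uniformly in the strip, $S(\mu)$ can be computed along any path from $\re t=-\infty$ to $\re t=+\infty$ that can be deformed to $\R$ without crossing $Z$. We first take $m>1$ and put $\ell=\mu^{-1/m}$ and $\Lambda=\mu\ell$. Thus $\ell\to0$ and $\Lambda\to\infty$.

\smallskip\noindent{\em Step 1: a second diagonalization.} With principal branches, set
\[
\Theta=\arctan(\theta'/\mu),\qquad u(t)=\mu\int_0^t\sqrt{1+\theta'^2/\mu^2},\qquad\chi=\e^{\I\Theta\sigma_1/2}\psi .
\]
Then (\ref{ZS}) becomes
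\begin{equation}\label{second}
\frac{\D\chi}{\D u}=\Big(-\frac\I2\sigma_3+p\,\sigma_1\Big)\chi,\qquad p=\frac\I2\frac{\D\Theta}{\D u}.
\end{equation}
At a fixed distance from $Z$ we have $u=\mu t+\Or(1/\mu)$.

\smallskip\noindent{\em Step 2: the turning points.} Let $u_k$ be the value of $u$ at $t_z(\ell\zeta_k)$. We reach this point along $t_z(\ell\zeta_kx)$, $1\leq x\leq\rho/\ell$, where $\rho>0$ is small and fixed. On this curve $\theta'^2/\mu^2=-x^{-2m}$. Integration by parts gives
\[
u_k=\mu z+\mu\int_1^{\rho/\ell}\big(t_z(\ell\zeta_kx)-z\big)\,\D\sqrt{1-x^{-2m}}+\Or(1/\mu).
\]
We have $\int_1^\infty x^j\,\D\sqrt{1-x^{-2m}}=I_j$ for $j<2m$. Expand $t_z$ with a remainder of order $\lfloor m\rfloor+1$, which lies strictly between $m$ and $2m$. This yields
\begin{equation}\label{uk}
u_k+\kappa_k\pi/2=\phi_k(\mu)+\Or(\mu^{-\delta}).
\end{equation}
Put $w_k=I_1\zeta_k$, $y_*=\max_k(-\im w_k)>0$ and
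\[
Y=\min_k\im u_k-1=\mu\tc-\Lambda(y_*+o(1)).
\]
Then $\e^{-Y}$ is comparable to $B(\mu)$.

\smallskip\noindent{\em Step 3: a path $\Gamma$ on which $\im u=Y$.} Near a point $z$ with $m_z=m$ we use the coordinate $t=t_z(\ell\zeta(w))$, with $w$ in the cut surface of Lemma~\ref{conf}, $|\arg(\I w)|<3\pi/4$ and $|w|<\rho/\ell$. There
\begin{equation}\label{dudw}
\frac{\D u}{\D w}=\Lambda\,t_z'(\ell\zeta(w))=\Lambda\big(1+\Or(\ell(1+|w|))\big),
\end{equation}
and hence $u=\mu z+\Lambda\big(w+\Or(\ell(1+|w|)^2)\big)$. For small $\rho$, $\im u$ increases strictly along vertical lines in the $w$-plane. It exceeds $Y$ on the cuts. Away from the tips $w_k$ this follows from the last formula. Near $w_k$ it follows from (\ref{dudw}), because the cut rises from $w_k$ at a fixed angle. So the level set $\im u=Y$ contains a graph over $\re w$, of slope $\Or(\rho)$, that passes below the cuts. For bounded $w$ it tends to the line $\im w=-y_*$. We call its image an inner arc. Since $\zeta(w)$ and $w$ lie in the same convex sector, the inner arc can be deformed without crossing $z$ to a path below $z$.

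Now stay at a fixed distance from the points of order $m$, and let $0\leq\im t\leq\tc-y_*\ell/2$. Here $\theta'/\mu=o(1)$, $u'=\mu(1+o(1))$ and $u=\mu t+o(\Lambda)$. This also holds near the points of lower order, because their distance from $t$ is at least $y_*\ell/2$. So here too the level set is a graph of small slope. These outer arcs join the inner ones to an admissible path $\Gamma$. We parametrize it by $x=u-\I Y\in\R$ and put $x_k=u_k-\I Y$, so that $\im x_k\geq1$.

\smallskip\noindent{\em Step 4: the coefficient $p$ on $\Gamma$.} On an inner arc, (\ref{dudw}) gives
\[
p=\frac{p_0(w)}{\Lambda\,t_z'(\ell\zeta(w))},\qquad p_0(w)=\frac14\frac{\D}{\D w}\log\frac{1+\I T_z(\zeta(w))}{1-\I T_z(\zeta(w))} .
\]
The function $p_0$ does not depend on $\mu$. By Lemma~\ref{conf} it is $\Or(|w|^{-m-1})$ at infinity, and near $w_k$
\[
p_0(w)=\frac{\kappa_k}{6(w-w_k)}+\Or(|w-w_k|^{-1/3}).
\]
Both estimates may be differentiated. Also $x-x_k=\Lambda(w-w_k)(1+\Or(\ell))$ near $w_k$. Put $\varrho(x)=\min_k|x-x_k|$ and $D=\mu^\delta$ with $\delta$ small. On the inner arcs we obtain
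\begin{equation}\label{pest}
|p|\leq\frac C\varrho,\qquad|p'|\leq\frac C{\varrho^2},\qquad p=\frac{\nu_k}{x-x_k}+\Or(D^{-2})\ \text{ if }|x-x_k|\leq2D,
\end{equation}
with $\nu_k=\kappa_k/6$. Indeed, the last error is $\Or(\ell+\Lambda^{-2/3})$.

On the outer arcs $p=\frac\I2\mu^{-2}\theta''(1+\theta'^2/\mu^2)^{-3/2}$. Near a point $z$ of lower order we use $|\theta^{(j+1)}|\leq C|t-z|^{-m-j}$. It follows that $\sup|p|+\int|p'|\D x\leq C\mu^{-2}\ell^{-m-1}=C/\Lambda$ and $\int|p|\D x\leq C$. So the quantity $\eta$ of Lemma~\ref{model} is $\Or(1/D)$ on the outer arcs.

\smallskip\noindent{\em Step 5: multiplying the propagators.} To each $k$ with $\im x_k\leq D$ attach the window $|x-\re x_k|\leq D$. The windows are disjoint, since the $\re x_k$ are at least a multiple of $\Lambda$ apart. Outside the windows $\eta=\Or(1/D)$, so there $\mathcal T=1+\Or(1/D)$. In a window, $p$ differs from $\nu_k/(x-x_k)$ by $\Or(1/D)$ in $L^1$. By Duhamel's formula and Lemma~\ref{model}, the propagator across it is the matrix of Lemma~\ref{model}(b), up to $\Or(1/D)$. For the labels without a window, $|\e^{\I x_k}|\leq\e^{-D}$. Hence $\mathcal T$ is bounded uniformly in $\mu$, and
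\begin{equation}\label{glue}
\mathcal T_{12}(\infty,-\infty)=\sum_k2\I\sin(\pi\nu_k)\,\e^{\I u_k+Y}+\Or(1/D).
\end{equation}
At the two ends of $\Gamma$, $\Theta\to0$ and $u-\mu t$ has limits $\Or(1/\mu)$. So the left hand side is $\e^Yb(\mu)(1+\Or(1/\mu))$. Since $2\I\sin(\pi\nu_k)=\e^{\I\kappa_k\pi/2}$, (\ref{uk}) gives (\ref{amp}). The labels that are not dominant go into the error, because for them $\im(\phi_k-\phi_1)$ grows like a positive power of $\mu$.

If $m=1$, we skip the second diagonalization. We take $u=\mu t$, $Y=\mu\tc-1$ and $\chi=(\psi_1,-\I\psi_2)$, which gives (\ref{second}) with $p=\I\theta'/2\mu$. Near each $z$ of order one, (\ref{pest}) holds with the single point $u_k=\mu z$ and $\nu_k=\gamma_z/2$. Elsewhere $\eta=\Or(1/D)$. The left hand side of (\ref{glue}) is now $\I\e^Yb(\mu)$. Thus $z$ contributes $2\sin(\pi\gamma_z/2)\e^{\I z\mu}$ to $b$. This is (\ref{amp}), because $I_1=\pi/2$ and $\zeta_k=-\kappa_k\gamma_z$.

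\smallskip\noindent{\em Step 6: proof of {\rm(\ref{hol})}.} Let $0<|\mu'-\mu|\leq\mu^{-2}$ and $X=|\mu'-\mu|^{-1/2}$. Keep the path $\Gamma$ belonging to $\mu$. Let $\mathcal K(\mu')$ be the propagator of (\ref{ZS}), with parameter $\mu'$, along the part of $\Gamma$ where $|\re t|\leq X$. This part has length $\Or(X)$; call its end points $t_\pm$.

For $\mu'=\mu$ the propagators along all subarcs are $\Or(\mu)$, since $\mathcal T$ is bounded and, for $m>1$, $\e^{\pm\I\Theta}=\Or(\Lambda^{1/3})$. Duhamel's formula and Gronwall's inequality give $\mathcal K(\mu')-\mathcal K(\mu)=\Or(\mu^2X|\mu'-\mu|)$.

On the two remaining parts of $\Gamma$ the factors $\e^{\pm(Y+\I\mu't)}$ are bounded and $\int|\theta'|=\Or(X^{-\delta})$. Therefore
\[
\e^{Y\sigma_3/2}S(\mu')\e^{-Y\sigma_3/2}=\e^{(Y+\I\mu't_+)\sigma_3/2}\,\mathcal K(\mu')\,\e^{-(Y+\I\mu't_-)\sigma_3/2}+\Or(\mu X^{-\delta}),
\]
and the same holds with $\mu$ in place of $\mu'$. Subtracting, we find $\e^Y|b(\mu')-b(\mu)|\leq C\mu^2|\mu'-\mu|^{\delta/2}$. This implies (\ref{hol}).
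\end{proof}

\begin{proposition}\label{ampB}
For $\theta'$ as in Theorem~\ref{bump}, {\rm(\ref{amp})} and {\rm(\ref{hol})} hold with $\e^{\I\phi_k(\mu)}$ equal to the $A_k$ of that theorem at $\eps=1/\mu$.
\end{proposition}

\begin{proof}
Let $\Gamma$ leave $0$ along the ray $\arg t=\frac\pi2(1-\beta)$ up to a small fixed height, continue horizontally, and descend symmetrically to $1$. Since $a(1-\beta)=\beta<1$, $q$ is analytic between $[0,1]$ and $\Gamma$ and continuous up to the boundary. We allow $|\im\mu|\leq1$, with $\re\mu$ large. The vector $\varphi=\e^{\I\mu t\sigma_3/2}\psi$ satisfies
\[
\varphi_1'=q\,\e^{\I\mu t}\varphi_2,\qquad\varphi_2'=-q\,\e^{-\I\mu t}\varphi_1 .
\]
Take the solution with $\varphi=e_2$ at the midpoint $t_0$ of $\Gamma$. Along both halves of $\Gamma$,
\[
\varphi_2(t)=1-\int_{t_0}^tq(t')\Big(\int_{t'}^tq(t'')\e^{\I\mu(t'-t'')}\D t''\Big)\varphi_2(t')\,\D t' .
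\]
Here $\im t'\geq\im t''$, so an integration by parts shows that the inner integral is $\Or(1/\mu)$. Hence $\varphi_2=1+\Or(1/\mu)$. The same argument on $[0,1]$ gives $S_{11}=1+\Or(1/\mu)$. From $\varphi_1(1)=S_{11}\varphi_1(0)+b\,\varphi_2(0)$ we conclude
\[
b(\mu)=\int_\Gamma q\,\e^{\I\mu t}\D t+\Or\Big(\frac1{|\mu|}\int_\Gamma|q\,\e^{\I\mu t}||\D t|\Big).
\]
On the first segment, $\I\mu t-t^{-a}=-\e^{-\I\pi\beta/2}(\mu|t|+|t|^{-a})$. For real $\mu$ the bracket has a unique, nondegenerate minimum at $t=t_*=(\I a/\mu)^{1-\beta}$. There the exponent equals $\I\mu t_*/\beta$, and its second derivative in $t$ is $\I\mu/((1-\beta)t_*)$. By Laplace's method the segment contributes $\e^{\I\phi_1}(1+\Or(\mu^{-\delta}))$, and the integral of the modulus over it is $\Or(B)$. The last segment gives $\e^{\I\phi_2}$ by reflection, and the horizontal one is $\Or(\e^{-c\mu})$. This proves (\ref{amp}).

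The same bounds give $|b(\mu)|\leq CB(\re\mu)$ for $|\im\mu|\leq1$. As $b$ is entire, Cauchy's estimate yields (\ref{hol}).
\end{proof}

\section{Optimal truncation}

We choose $n$ so that $\mu^nB(\mu)$ peaks at $\mu=\lambda$. Then $\hat f=(\eps\mu)^nb$ is close to a sum of Gaussians.

\begin{proposition}\label{gauss}
Assume {\rm(H)}, {\rm(\ref{amp})} and {\rm(\ref{hol})}, where the $\im\phi_k$ differ by constants and
\[
\phi_k(\mu)=x_k\mu+\alpha_k\mu^\beta+\tilde\phi_k(\mu),\qquad\tilde\phi_k^{(j)}=\Or(\mu^{\beta-\delta-j})\quad(0\leq j\leq3),
\]
with $x_k\in\R$, $\im\alpha_k>0$ and $0<\beta\leq1$. Define $A_k$, $\tau_k$ and $n$ as in Theorem~\ref{poles}. Then the conclusions of that theorem and Remark~\ref{opt} hold with
\[
v_k=\beta\eps^{2-\beta}\big(\im\alpha_k+\I(1-\beta)\alpha_k\big).
\]
\end{proposition}

\begin{proof}
Write $B=B(\lambda)$, $w=\lambda^{1-\beta/2}$ and $\mu=\lambda+wy$. Note that $w^2v_k$ is a constant with real part $\beta^2\im\alpha_k>0$. Put
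\[
g(\mu)=\sum_kA_k\exp\big(\I\tau_k(\mu-\lambda)-\tfrac12v_k(\mu-\lambda)^2\big),\qquad\tilde g=1_{\{\mu>0\}}\hat f-g .
\]
We claim that
\begin{equation}\label{gerr}
|\tilde g(\mu)|\leq C\lambda^{-\delta}B/(1+y^2)\qquad(\mu\in\R).
\end{equation}
For $\lambda/2\leq\mu\leq2\lambda$, Taylor's formula and the choice of $n$ give
\[
n\log\frac\mu\lambda+\I\phi_k(\mu)-\I\phi_k(\lambda)=\I\tau_kwy-\frac{v_kw^2y^2}2+\Or\big(\lambda^{-\delta}(1+|y|^3)\big).
\]
With (\ref{amp}), this proves (\ref{gerr}) for $|y|$ up to a small power of $\lambda$.

For larger $|y|$ we bound the two terms of $\tilde g$ separately. For $\mu$ above some fixed $\mu_0$, the function $\log((\mu/\lambda)^nB(\mu)/B)$ is concave in $\log\mu$, with second derivative comparable to $-\mu^\beta$. At $\lambda$ it vanishes and its first derivative is $\Or(1)$. So it is at most $C-cy^2$ on $[\lambda/2,2\lambda]$, and at most $-c\lambda^\beta|\log(\mu/\lambda)|$ for the other $\mu\geq\mu_0$. For $0<\mu\leq\mu_0$ we have $|\hat f|\leq(\mu_0/\lambda)^n\leq B^2$, since $n$ and $-\log B$ are both comparable to $\lambda^\beta$. This proves (\ref{gerr}).

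Since $n$ is even, $\hat f(-\mu)=\overline{\hat f(\mu)}$. Fourier inversion gives
\begin{equation}\label{fas}
f(t)=2\re\sum_kA_k\e^{-\I\lambda t}\,\frac{\e^{-(t-\tau_k)^2/2v_k}}{\sqrt{2\pi v_k}}+\Or(\lambda^{-\delta}Bw).
\end{equation}
By (\ref{hilbert}),
\[
G(t)=-\frac1{2\pi\I}\int\frac{\hat f(\mu)\,\e^{-\I(\mu-\lambda)t}}{\mu-\lambda+\I0}\,\D\mu .
\]
The part $g$ of $\hat f$ gives exactly the sum in (\ref{expK}). The part $1_{\{\mu<0\}}\hat f$ contributes $\Or(Bw/\lambda)$.

For $\tilde g$ let $\eta=\lambda^{-r(r+1)}$. By (\ref{gerr}), the region $|\mu-\lambda|>\eta$ contributes $\Or(\lambda^{-\delta}B\log\lambda)$. In the region $|\mu-\lambda|\leq\eta$, (\ref{hol}) and $g'=\Or(B)$ allow us to replace $\tilde g(\mu)$ by $\tilde g(\lambda)$ with an error $\Or(B/\lambda)$. What remains is $\Or(\lambda^{-\delta}B)$, because $\int_{-\eta}^\eta\e^{-\I xt}(x+\I0)^{-1}\D x$ is bounded uniformly in $t$ and $\eta$. So $G$ equals the right hand side of (\ref{expK}).

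In particular $\|G\|=\Or(B)$ and $s=\Or(\eps)$. Apply Theorem~\ref{main} with $L=c\lambda$, where $c$ is so small that $c^n\leq B^2$. This gives (\ref{expc}), (\ref{expK}) and the claims on $U^n_\eps$ and the diagonal entries.

We turn to Remark~\ref{opt}. Let $f_{n'}$ be the function $f$ for the order $n'$. Take a smooth nonzero $\chi(y)\geq0$, supported in $[1,2]$ if $n'\geq n$ and in $[-2,-1]$ otherwise. Under the separation hypothesis $\int|g|^2\chi\,\D y\geq cB^2$. This follows by compactness: Gaussians in $y$ with distinct frequencies $w\tau_k$ are linearly independent on every interval, and become orthogonal when the difference of the frequencies tends to infinity. By (\ref{gerr}) and (\ref{pair}),
\[
cB^2w\leq\Big|\int\hat f_{n'}\,(\mu/\lambda)^{n-n'}\chi\,\bar g\,\D\mu\Big|\leq2\pi\|f_{n'}\|\,\|(\mu/\lambda)^{n-n'}\chi\|_\W\,\|g\|_\W .
\]
The last norm is $\Or(B)$. Since $w/\lambda$ is comparable to $n^{-1/2}$, the $H^1$ bound in the variable $y$ shows that the middle one is $\Or(\e^{-c|n'-n|/\sqrt n})$. As $\|f\|=\Or(Bw)$ by (\ref{fas}), the remark follows.
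\end{proof}

\begin{proof}[Proof of Theorems~\ref{poles} and \ref{bump}]
Combine Proposition~\ref{gauss} with Propositions~\ref{ampS} and \ref{ampB}. In the first case $\beta=1$, $x_k=\re z$ and $\alpha_k=\I\tc$. In the second, $x_1=0$, $x_2=1$ and $\alpha_1=-\overline{\alpha_2}=(\I a)^{1-\beta}/\beta$, while $\tilde\phi_k$ is $\I(1-\beta/2)\log\mu$ plus a constant.
\end{proof}

\section{First order perturbation theory and typical analytic Hamiltonians}

In this section we prove Theorem~\ref{typical}. By rescaling time we may take $\tc=1$, so that $\lambda=n$. We use two standard facts about the Hardy space $\mathcal A$. The norm of $q$ is the $L^1$ norm of its boundary value $p=q(\cdot+\I)$, which satisfies $\hat p=\e^\mu\hat q$. And the $q$ with compactly supported $\hat q$ are dense.

Among the paths $\Psi$ there is a countable, uniformly dense set of the form $\Psi(x)=\int_{-\infty}^x\varphi$ with $\hat\varphi\in C_0^\infty$ and $\hat\varphi(0)=1$. Fix such a path and an integer $l\geq1$. Let $O$ be the set of $q\in\mathcal A$ for which some even $n>l$ satisfies
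\[
s<\tfrac14,\qquad b(n)\neq0,\qquad\sup_x\big|K^n_{1/n}(x/\sqrt n)/b(n)-\Psi(x)\big|<1/l .
\]
For fixed $n$, $\pi^{(n)}$ is a polynomial in $q$ and its derivatives, and $\Phi_-$ depends continuously on $q\in L^1$, uniformly in $t$. So $O$ is open. By Baire's theorem it remains to show that $O$ is dense.

Let $\hat q_0$ have compact support. For large even $n$ write $y=(\mu-n)/\sqrt n$, and define a real function $q_1$ by
\[
\hat q_1(\mu)=\e^{-\mu}\e^{y^2/2}\hat\varphi(y)\qquad(\mu\geq0).
\]
Its boundary value $p_1$ is bounded in $L^1$ uniformly in $n$. Indeed, $\hat p_1$ is a fixed test function of $y$ for $\mu\geq0$, and is exponentially small in $H^1$ for $\mu\leq0$. Hence $q=q_0+n^{-1/2}q_1$ tends to $q_0$ in $\mathcal A$. We show that $q\in O$ for large $n$.

Shifting the path to $\im t=1$ shows that $\e^\mu b(\mu)$ is the upper right entry of the scattering matrix for $Q=\I p\sigma_2$, where $p=p_0+n^{-1/2}p_1$. Let $S_0$ and $\Phi_0$ be the matrices $S$ and $\Phi_-$ for $p_0$. By the Dyson series in $p_1$ and Lemma~\ref{jost}, this scattering matrix is
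\[
S_0+n^{-1/2}S_0\int\Phi_0^{-1}\,\I p_1\sigma_2\,\Phi_0\,\D t+\Or(1/n)\qquad\text{in }\W .
\]
Use $\omega_{n/2}$ as in the proof of Proposition~\ref{late}. For $\mu\geq n/2$ we may then replace $S_0$ by $1$ and $\Phi_0^{\pm1}$ by $\e^{\mp\I\mu t\sigma_3/2}$, with errors $\Or(1/n)$ in $\W$. Thus
\[
\sqrt n\,\e^\mu b(\mu)=\e^{y^2/2}\hat\varphi(y)+r_1(\mu)+r_2(\mu),
\]
where $\|r_1\|_\W=\Or(n^{-1/2})$, $\|r_2\|_\W=\Or(\sqrt n)$, and $r_2=0$ for $\mu\geq n/2$.

Multiply by $h_n(\mu)=1_{\{\mu>0\}}(\mu/n)^n\e^{n-\mu}$. As a function of $y$, $h_n$ tends to $\e^{-y^2/2}$ in $H^1$, hence in $\W$. For $\mu\leq n/2$ it agrees with a function of exponentially small $H^1$ norm, which disposes of $r_2$. We obtain
\[
\big\|\sqrt n\,\e^n\,1_{\{\mu>0\}}\hat f-\hat\varphi(y)\big\|_\W\to0 .
\]
Since $f$ is real, this implies
\[
\sqrt n\,\e^nf(t)-2\re\big(\e^{-\I nt}\sqrt n\,\varphi(\sqrt n\,t)\big)\to0\qquad\text{in }L^1(\R).
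\]
Now multiply by $\e^{\I nt}$ and integrate. The term containing $\e^{2\I nt}$ is $\Or(n^{-1/2})$ after an integration by parts. Hence $\sqrt n\,\e^nG(x/\sqrt n)\to\Psi(x)$ uniformly in $x$. In particular $\sqrt n\,\e^nb(n)\to1$, because $G(\infty)=b(n)$.

Finally apply Theorem~\ref{main} with $L=n/3$. Its constant is uniform, since $q$ stays bounded in $\mathcal A$. We get $s=\Or(1/n)$ and
\[
\sup_t|K^n_{1/n}(t)-G(t)|\leq C\|G\|/n+C\,3^{-n}=o(n^{-1/2}\e^{-n}).
\]
So $q\in O$ for large $n$, and the theorem is proved. \qed

\end{document}
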